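\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\gh}{\mathscr{H}}
\newcommand{\gr}{\mathscr{R}}
\newcommand{\gl}{\mathscr{L}}
\newcommand{\gd}{\mathscr{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\tr}[1]{\xrightarrow{\,#1\,}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
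\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[Higher finiteness properties of Sch\"utzenberger groups]{Higher finiteness properties of Sch\"utzenberger groups of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray, Malheiro and Pride proved that, under two finiteness conditions on Green's relations, finite derivation type passes from a monoid to a Sch\"utzenberger group, and they suggested that this should extend to all dimensions. We show that it does not: there is a monoid with three $\gh$-classes and a finite complete rewriting system that has a Sch\"utzenberger group not of type $\FP_4$. We prove a corrected statement in all dimensions, with a bound that is optimal for every value of its parameters. We also strengthen the original theorem, replacing the two conditions by a single weaker one, and finite derivation type by the weaker property bi-$\FP_3$. For maximal subgroups this result holds in every dimension. Finally, among groups with soluble word problem, we show that the Sch\"utzenberger groups arising under the weaker condition in finitely presented monoids of type bi-$\FP_\infty$ are exactly those of type $\F_3$.
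\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

A finite complete rewriting system solves the word problem of the monoid it defines, and it also forces that monoid to satisfy a long list of finiteness conditions. The monoid has finite derivation type (FDT) \cite{SOK}, it is of type bi-$\FP_\infty$ \cite{Kob}, and it has the higher homotopical properties introduced in \cite{GuMa} and \cite{GS}. To use such conditions as obstructions one would like to read them off from groups associated with the monoid, since far more is known about finiteness properties of groups.

The natural groups to use are the Sch\"utzenberger groups, of which there is one for each $\gh$-class. They include the maximal subgroups. Ru\v{s}kuc gave conditions under which finite presentability passes to a maximal subgroup \cite{Ru99} and to a general Sch\"utzenberger group \cite{Ru00}. The corresponding results for FDT are due to Gray and Malheiro \cite{GM} and to Gray, Malheiro and Pride \cite{GMP}. In \cite[Section~2]{GMP} it is suggested that the last theorem should extend to arbitrary dimensions, and the formulation is left open. The one-sided properties left- and right-$\FP_n$ were already known to be unsuitable; see \cite{GP}. The two-sided properties are the obvious candidates, and a topological theory of them has since been developed by Gray and Steinberg \cite{GS}.

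This article settles the question. For maximal subgroups the expected theorem holds in every dimension. For general Sch\"utzenberger groups it fails at $\FP_4$, even if the monoid has a finite complete rewriting system. The reason is that the information passing from the monoid to the group is carried by the join of two connected spaces, one for each of the two stabilizers of the $\gh$-class. Such a join is always $2$-connected, which gives $\FP_3$, but it need not be $3$-connected.

The results are stated and discussed in Section~\ref{sec_main}, and Section~\ref{sec_prelim} contains background. Finite presentability is treated in Section~\ref{sec_pres} and homological finiteness in Section~\ref{sec_hom}. The counterexample is built in Section~\ref{sec_fcrs}. Section~\ref{sec_sharp} shows that our bound is optimal, and Section~\ref{sec_real} proves the realization theorem.

\section{Statement of main results}\label{sec_main}

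Let $S$ be a monoid, $H$ an $\gh$-class of $S$, and $R$ the $\gr$-class containing $H$. The \emph{stabilizers} of $H$ are
\[
S_\ell=\{a\in S: aH=H\},\qquad S_r=\{b\in S: Hb=H\}.
\]
The permutations of $H$ induced by $S_r$ form the \emph{Sch\"utzenberger group} $G$, which acts simply transitively on the right of $H$. Both stabilizers map homomorphically onto $G$. The monoid $S$ acts on its $\gr$-classes by $s*R_x=R_{sx}$, and the \emph{inverse orbit} of $R$ is the set of classes that some element of $S$ sends to $R$. Consider the following conditions, in which $e\in S$ is an element with $xe=x$ for all $x\in H$.
\begin{enumerate}
\item[(a)] $R$ contains only finitely many $\gh$-classes.
\item[(b)] Only finitely many $\gr$-classes lie both in the orbit of $R_e$ and in the inverse orbit of $R$.
\end{enumerate}
Theorem~1 of \cite{GMP} says that under (a) and (b) both finite presentability and FDT pass from $S$ to $G$. The two conditions hold, with $e=1$, whenever $S$ has finitely many left and right ideals. Our first result rules out an extension to the next dimension.

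\begin{thm}\label{thm_counter}
There is a monoid with a finite complete rewriting system and exactly three $\gh$-classes, one of whose Sch\"utzenberger groups is not of type $\FP_4$.
\end{thm}

So the theorem of \cite{GMP} fails for every property that follows from having a finite complete rewriting system and that implies $\FP_4$ for groups. In particular, finite complete rewriting systems are not inherited by the Sch\"utzenberger groups of monoids with finitely many left and right ideals. Failure in the opposite direction was shown in \cite{GMP2}.

To state what is true in higher dimensions, let $\theta$ be a homomorphism from a monoid $M$ onto a group $G$. Let $\Cay(M)$ be the category with object set $G$ and an arrow $g\to g\theta(m)$ for each $g\in G$ and $m\in M$. Its nerve is connected and has homology $\Tor_*^{\Z M}(\Z G,\Z)$. Call $M$ \emph{$p$-acyclic over $G$} if this homology vanishes in degrees $1,\dots,p$. For $p=0$ this is no condition. If $M$ is a group, the homology in question is that of $\ker\theta$.

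\begin{thm}\label{thm_bound}
Let $n,p,q\geq 0$.
\begin{enumerate}[\rm(i)]
\item Suppose that $S$ is of type bi-$\FP_n$ and that {\rm(a)} and {\rm(b)} hold with $e=1$. If $S_\ell$ is $p$-acyclic and $S_r$ is $q$-acyclic over $G$, then $G$ is of type $\FP_m$, where $m=\min(n,\,p+q+3)$.
\item There is a finitely presented monoid of type bi-$\FP_\infty$ with five $\gh$-classes, for one of which $S_\ell$ is $p$-acyclic over $G$, $S_r$ is $q$-acyclic over $G$, and $G$ is not of type $\FP_{p+q+4}$.
\end{enumerate}
\end{thm}

The term $n$ cannot be improved either, as one sees by taking $S$ to be a group.

Next we replace (a) and (b) by one weaker condition.

\begin{defn}\label{def_vr}
The $\gh$-class $H$ is a \emph{virtual retract} of $S$ if there are a monoid homomorphism $\mu:S\to M_d(\Z G)$, indices $i,j$, and an element $h\in H$, such that every entry of every $\mu(s)$ lies in $G\cup\{0\}$, and
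\[
\mu(h\cdot g)_{ij}=g\qquad\text{for all }g\in G.
\]
\end{defn}

The name comes from group theory, where a retraction of a finite index subgroup of $S$ onto $G$ induces such a representation. Transposing matrices shows that the definition is left-right symmetric.

\begin{prop}\label{prop_vr}
If {\rm(a)} holds, and either {\rm(b)} holds or $R$ contains an idempotent, then $H$ is a virtual retract of $S$.
\end{prop}

\begin{thm}\label{thm_vr}
Let the $\gh$-class $H$ be a virtual retract of $S$, with Sch\"utzenberger group $G$.
\begin{enumerate}[\rm(i)]
\item If $S$ is finitely presented then so is $G$.
\item If $S$ is of type bi-$\FP_n$ with $n\leq 3$, then $G$ is of type $\FP_n$. Hence if $S$ is finitely presented and of type bi-$\FP_3$, then $G$ has finite derivation type.
\item The restriction $n\leq 3$ can be dropped if the following condition, or its dual, holds:
\begin{enumerate}
\item[\rm(c)] whenever $u,v\in S_r$ induce the same permutation of $H$, there is $z\in S_r$ with $zu=zv$.
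\end{enumerate}
\end{enumerate}
\end{thm}

Condition (c) holds with $z=1$ if $S$ is left cancellative. It holds with $z=h'h$ if $H$ contains a regular element $h=hh'h$. Thus we obtain the following.

\begin{cor}\label{cor_max}
Let $G$ be a maximal subgroup of $S$ whose $\gr$-class contains finitely many $\gh$-classes. For every $n$, if $S$ is of type bi-$\FP_n$ then $G$ is of type $\FP_n$. If $S$ has a finite complete rewriting system then $G$ is of type $\F_\infty$.
\end{cor}

Our last result says that, for groups with soluble word problem, nothing at all can be added to the conclusion of Theorem~\ref{thm_vr}(i) and (ii).

\begin{thm}\label{thm_real}
Let $G$ be a finitely generated group with soluble word problem. Then $G$ is the Sch\"utzenberger group of a virtual retract of some finitely presented monoid of type bi-$\FP_\infty$ if and only if $G$ is of type $\F_3$.
\end{thm}

Some comments on the relation to earlier work are in order.

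\smallskip
\noindent$\bullet$ Theorem~\ref{thm_vr} contains \cite[Theorem~1]{GMP}, and weakens its hypotheses in two ways. First, for finitely presented monoids FDT implies bi-$\FP_3$ \cite{WP,KO}, and the converse is false \cite{PO}. Second, a virtual retract need satisfy neither (a) nor (b). Any $\gh$-class in the direct product of a group with the bicyclic monoid is an example.

\smallskip
\noindent$\bullet$ Every $\gr$-class in the $\gd$-class of $H$ lies both in the orbit of $R_e$ and in the inverse orbit of $R$. So (b) is not automatic for maximal subgroups, despite a remark to that effect in \cite[Section~2]{GMP}. By Proposition~\ref{prop_vr}, virtual retracts do cover the settings of \cite{Ru99,GM} as well as those of \cite{Ru00,GMP}. For retracts in the usual sense, homological finiteness was studied by Pride \cite{Pr}.

\smallskip
\noindent$\bullet$ The matrices in Definition~\ref{def_vr} generalize the Sch\"utzenberger representation, and are weighted versions of the unambiguous automata of \cite{BPR}. The monoid in Theorem~\ref{thm_counter} has the same three-layer shape as the example in \cite{GMP2}. Our examples rest on the groups of Stallings \cite{St} and Bieri \cite{Bi}, and on fibre products. Results such as \cite{BHMS,CS,Ku} deduce finiteness of a fibre product from finiteness of the common quotient. Here we need the reverse situation, in which two groups and their fibre product are of type $\F_\infty$ and the quotient is not.

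\smallskip
\noindent$\bullet$ We do not claim that the monoids of Theorem~\ref{thm_real} satisfy (b), and we do not determine which groups with insoluble word problem occur.

\section{Preliminaries}\label{sec_prelim}

\subsection*{Sch\"utzenberger groups}
The facts in this paragraph follow from Green's lemma; see \cite[Section~2.3]{La}. Fix $h\in H$. Then $S_\ell=\{a:ah\in H\}$ and $S_r=\{b:hb\in H\}$. Define a bijection $\gamma:H\to G$ by $\gamma(h\cdot g)=g$, and put $\lambda(a)=\gamma(ah)$ and $\rho(b)=\gamma(hb)$. Then $\lambda:S_\ell\to G$ and $\rho:S_r\to G$ are surjective homomorphisms, and
\begin{equation}\label{eq_gamma}
\gamma(axb)=\lambda(a)\gamma(x)\rho(b)\qquad(a\in S_\ell,\ x\in H,\ b\in S_r).
\end{equation}
The rule $\lambda(a)x=ax$ defines a left action of $G$ on $hS$ that commutes with right multiplication. On $R$ this action is free, and its orbits are the $\gh$-classes.

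\subsection*{Finiteness properties}
We use \cite{Br} for homological algebra. A module is of type $\FP_n$ if it has a projective resolution that is finitely generated in degrees at most $n$. A module with a finite resolution by modules of type $\FP_\infty$ is of type $\FP_\infty$. A ring is of type bi-$\FP_n$ if it is of type $\FP_n$ as a bimodule over itself, and a monoid $S$ is of type bi-$\FP_n$ if $\Z S$ is. For groups this is the same as $\FP_n$. For $n\geq2$, a group is of type $\F_n$ if and only if it is finitely presented and of type $\FP_n$. It has FDT if and only if it is of type $\F_3$ \cite{CO}. The properties $\FP_n$ and $\F_n$ of groups pass to and from subgroups of finite index, and are closed under extensions.

We shall use the theorem of Stallings and Bieri \cite{St,Bi} in the following form. If a homomorphism from the direct product of $m$ free groups of rank two to $\Z$ is surjective on every factor, then its kernel is not of type $\FP_m$.

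A space or augmented chain complex is \emph{$k$-acyclic} if its reduced homology vanishes in degrees at most $k$. The next lemma is a standard domination argument.

\begin{lem}\label{lem_dom}
Let $C\to E$ be an augmentation-preserving map of non-negative chain complexes of $\Z G$-modules. If $C$ is $(m-1)$-acyclic, and $E$ is free and finitely generated in degrees at most $m$, then $G$ is of type $\FP_m$.
\end{lem}

\begin{proof}
Let $1\leq k\leq m$, and suppose inductively that $\Z$ has a free resolution $F$ that is finitely generated in degrees below $k$. In degrees at most $k$ there are augmentation-preserving chain maps $f:F\to C\to E$ and $g:E\to F$. In degrees below $k$ there is a homotopy $\sigma$ with $1-gf=\partial\sigma+\sigma\partial$. For $y\in F_k$ this gives $\partial y=\partial gf(y)+\partial\sigma(\partial y)$. Hence $\partial F_k=\partial g(E_k)+\partial\sigma(F_{k-1})$ is finitely generated, and $G$ is of type $\FP_k$.
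\end{proof}

\subsection*{Categories}
Arrows are composed from left to right. Topological terms applied to a category or poset $\cC$ refer to its realized nerve $|\cC|$. The \emph{join} $\cA*\cB$ is obtained from $\cA\sqcup\cB$ by adding exactly one arrow from each object of $\cA$ to each object of $\cB$. Its nerve is the join of the nerves. By the K\"unneth formula, if $\cA$ is $p$-acyclic and $\cB$ is $q$-acyclic then $\cA*\cB$ is $(p+q+2)$-acyclic.

Two facts from \cite[\S1]{Qu} will be used. A cofiltered category is contractible. An order-preserving map of posets is a homotopy equivalence if the preimage of every principal down-set is contractible.

\section{Automata and finite presentability}\label{sec_pres}

It is convenient to have a description of Definition~\ref{def_vr} without coordinates. A \emph{$G$-automaton} over $S$ is a free left $G$-set $Q$ with finitely many orbits, together with $G$-invariant relations $\tr{s}$ on $Q$, one for each $s\in S$, such that:
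\begin{enumerate}
\item[(A1)] $\tr{1}$ is equality;
\item[(A2)] $\xi\tr{st}\zeta$ if and only if $\xi\tr{s}\eta\tr{t}\zeta$ for some $\eta$, and this $\eta$ is then unique;
\item[(A3)] given $\xi$ and $s$, each orbit contains at most one $\eta$ with $\xi\tr{s}\eta$.
\end{enumerate}
We regard $Q$ as a category whose arrows are the \emph{transitions} $\xi\tr{s}\eta$. By (A3), each $s$ labels only finitely many orbits of transitions. A $G$-automaton is also a $G_0$-automaton for every subgroup $G_0$ of finite index.

Choose orbit representatives $\xi_1,\dots,\xi_d$. Put $\mu(s)_{kl}=g$ if $\xi_k\tr{s}g\xi_l$, and $\mu(s)_{kl}=0$ if there is no such $g$. The axioms say that $\mu$ is a homomorphism. Conversely, a homomorphism $\mu$ with entries in $G\cup\{0\}$ gives an automaton on $G\times\{1,\dots,d\}$, with transitions $(g,k)\tr{s}(g\mu(s)_{kl},l)$ whenever $\mu(s)_{kl}\neq0$.

It follows that $H$ is a virtual retract as soon as some $G$-automaton has states $\xi,\eta$ with
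\begin{equation}\label{eq_vr}
\xi\tr{y}\gamma(y)\eta\qquad\text{for all }y\in H.
\end{equation}
Indeed, if $\eta$ is taken as a representative, then one entry of $\mu(y)$ is $g_0\gamma(y)$ for a fixed $g_0$, and we replace $h$ by $h\cdot g_0^{-1}$.

\subsection*{Automata from Green's relations}
Assume (a) and (b). Let $J$ be the finite set of $\gr$-classes in (b), ordered by inclusion of the right ideals that they generate. For $k\geq0$ let $Q_k$ be the set of pairs $(\bj,f)$, where $\bj=(j_0\geq\dots\geq j_k)$ is a chain in $J$, and $f:j_0S\to hS$ is a map of the form $x\mapsto zx$ with $z*j_i=R$ for all $i$. Let $G$ act on $f$ through its action on $hS$. The map $f$ is determined by its value at one element of $j_0$, and this value lies in $R$. So the action is free, with finitely many orbits. Define
\[
(\bj,f)\tr{s}(\bj',f')\iff \bj=s*\bj'\ \text{ and }\ f'(x)=f(sx)\text{ for all }x\in j_0'S.
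\]
Axioms (A1) and (A3) are clear, and transitions compose. If $(\bj,f)\tr{st}(\bj'',f'')$ and $f$ is given by $z$, then the only possible intermediate state is $(t*\bj'',\,x\mapsto zsx)$, and this does belong to $Q_k$. Thus $Q_k$ is a $G$-automaton.

\begin{proof}[Proof of Proposition~\ref{prop_vr}]
If (b) holds, then the states $\xi=(R,\mathrm{id})$ and $\eta=(R_e,\,x\mapsto hx)$ of $Q_0$ satisfy \eqref{eq_vr}. If $R$ contains an idempotent, take $Q=R$, with $x\tr{s}xs$ whenever $xs\in R$. Then \eqref{eq_vr} holds with $\xi$ the idempotent and $\eta=h$.
\end{proof}

\subsection*{Loops at two states}
The next lemma finds two states at which large parts of the two stabilizers can be read.

\begin{lem}\label{lem_loops}
Let $H$ be a virtual retract, with $h$ as in Definition~\ref{def_vr}. There are a subgroup $G_0$ of finite index in $G$, submonoids $A\leq S_\ell$ and $B\leq S_r$ with $\lambda(A)=\rho(B)=G_0$, and a $G$-automaton $Q$ with states $\xi,\eta$, such that
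\[
\xi\tr{a}\lambda(a)\xi,\qquad \xi\tr{h}\eta,\qquad \eta\tr{b}\rho(b)\eta\qquad(a\in A,\ b\in B).
\]
If {\rm(c)} holds then $\Cay(B)$, formed over $G_0$, is contractible.
\end{lem}

\begin{proof}
Applying the augmentation to the entries of $\mu$ gives a homomorphism $\nu$ from $S$ onto a finite monoid of $0$--$1$ matrices. Let $\varepsilon'$ be an idempotent in the minimal ideal of $\nu(S_r)$. Then $\Sigma=\varepsilon'\nu(S_r)\varepsilon'$ is a finite group. The semigroup $S_r\cap\nu^{-1}(\Sigma)$ contains $bS_rb$ for any $b\in S_r$ with $\nu(b)=\varepsilon'$, so it maps onto $G$.

Let $\Delta$ be the image of this semigroup under $(\rho,\nu)$ in $G\times\Sigma$. Every element of $\Delta$ can be multiplied by another into $\{1\}\times\Sigma$, and so to an element of finite order. Hence $\Delta$ is a group. Its subgroup $\Delta\cap(G\times\{\varepsilon'\})$ has finite index, so $\rho(S_r\cap\nu^{-1}(\varepsilon'))$ is a subgroup of finite index in $G$. Choose $\varepsilon\in\nu(S_\ell)$ in the same way, and let $G_0$ be the intersection of the two resulting subgroups. Put
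\[
A=\{1\}\cup\bigl(\lambda^{-1}(G_0)\cap\nu^{-1}(\varepsilon)\bigr),\qquad
B=\{1\}\cup\bigl(\rho^{-1}(G_0)\cap\nu^{-1}(\varepsilon')\bigr).
\]
Choose $a_0\in A$ and $b_0\in B$ with $\nu(a_0)=\varepsilon$, $\nu(b_0)=\varepsilon'$ and $\lambda(a_0)=\rho(b_0)=1$. Then $a_0h=h=hb_0$.

The $(i,j)$ entry of $\varepsilon^d\nu(h)(\varepsilon')^d=\nu(h)$ is $1$. In a sequence of indices contributing to this entry, some index $k$ is repeated among the first $d+1$, and some index $l$ is repeated among the last $d+1$. Since $\varepsilon$ and $\varepsilon'$ are idempotent and $\varepsilon\nu(h)=\nu(h)=\nu(h)\varepsilon'$, we get
\[
\varepsilon_{ik}=\varepsilon_{kk}=\nu(h)_{kl}=\varepsilon'_{ll}=\varepsilon'_{lj}=1 .
\]
Put $u=\mu(a_0)_{ik}$ and $v=\mu(b_0)_{lj}$. An entry of a product of matrices $\mu(s)$ has at most one non-zero term. So for $a\in A$ and $b\in B$,
\[
\lambda(a)\rho(b)=\mu(a_0ahbb_0)_{ij}=u\,\mu(a)_{kk}\,\mu(h)_{kl}\,\mu(b)_{ll}\,v .
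\]
This gives $\mu(h)_{kl}=u^{-1}v^{-1}$, $\mu(a)_{kk}=u^{-1}\lambda(a)u$ and $\mu(b)_{ll}=v\rho(b)v^{-1}$. Therefore $\xi=(u,k)$ and $\eta=(v^{-1},l)$ have the required transitions.

Now assume (c). There is an arrow from any object of $\Cay(B)$ to any other. Let $b_1,b_2\in B$ label parallel arrows, so that $\rho(b_1)=\rho(b_2)$. By (c) there is $z\in S_r$ with $zb_0b_1=zb_0b_2$. The element $b_0zb_0$ maps into the group $\Delta$, so there is $y\in S_r$ such that $b=yb_0zb_0$ maps to $(1,\varepsilon')$. Then $b\in B$ and $bb_1=bb_2$. Thus $\Cay(B)$ is cofiltered, and hence contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_vr}(i)]
Use the notation of Lemma~\ref{lem_loops}. Let $U$ be the group with one generator $[\zeta,s,\zeta']$ for each $G_0$-orbit of transitions, and with relations
\[
[\zeta,s,\zeta'][\zeta',t,\zeta'']=[\zeta,st,\zeta''].
\]
Fix a finite presentation of $S$. By (A2), each word representing $s$ determines a unique factorization of a transition labelled $s$, and a derivation between two such words lifts step by step. So $U$ is generated by the orbits of transitions labelled by generators of $S$, subject to one relation for each defining relation of $S$ and each orbit of transitions labelled by its common value. This presentation is finite.

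Let $\kappa:Q\to G_0$ be a $G_0$-map with $\kappa(\eta)=1$. Then $[\zeta,s,\zeta']\mapsto\kappa(\zeta)^{-1}\kappa(\zeta')$ defines a homomorphism $U\to G_0$. For $b\in B$ with $\rho(b)=g$, the element
\[
[\eta,b,g\eta]=[\xi,h,\eta]^{-1}[\xi,\,h\cdot g,\,g\eta]
\]
depends only on $g$, is multiplicative in $b$, and maps to $g$. So $G_0$ is a retract of $U$. Hence $G_0$ and $G$ are finitely presented.
\end{proof}

\section{Homological finiteness of the Sch\"utzenberger group}\label{sec_hom}

The argument has three steps.
\begin{enumerate}[(I)]
\item A bimodule resolution of $\Z S$ is rewritten, by means of an automaton, as a complex of free $\Z G$-modules.
\item A join of two Cayley categories is mapped to this complex. With Lemma~\ref{lem_dom} this completes the proof of Theorem~\ref{thm_vr}.
\item All the automata $Q_k$ are used together, so that $A$ and $B$ can be replaced by the full stabilizers. This gives Theorem~\ref{thm_bound}(i).
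\end{enumerate}

\subsection*{(I) Rewriting a resolution}
Call a $\Z S$-bimodule \emph{graded} if it is a direct sum $M=\bigoplus_{s\in S}M_s$ with $xM_sy\subseteq M_{xsy}$. The bimodule $\Z S$ is graded. A free bimodule becomes graded once each basis element $c$ is given a degree $|c|\in S$. Kernels of degree-preserving maps are graded, and a finitely generated graded bimodule has a finite set of homogeneous generators. So if $S$ is of type bi-$\FP_n$, the generalized Schanuel lemma \cite[VIII.4]{Br} lets us build a graded free resolution $P\to\Z S$ that is finitely generated in dimensions at most $n$.

For a $G$-automaton $Q$ and a graded bimodule $M$, let $\cE(Q,M)$ be the quotient of $\bigoplus_{\xi\tr{s}\eta}M_s$ by the relations
\[
(\xi,xmy,\eta)=(\xi',m,\eta')\qquad\bigl(m\in M_t,\quad \xi\tr{x}\xi'\tr{t}\eta'\tr{y}\eta\bigr).
\]
This is a $\Z G$-module. It is an additive functor of $M$, and it is natural for $G$-maps of automata that preserve transitions.

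\begin{lem}\label{lem_complex}
The complex $\cE(Q,P)$ is an augmented complex of free $\Z G$-modules, finitely generated in dimensions at most $n$. It receives an augmentation-preserving $\Z G$-chain map from the chain complex of the nerve of $Q$, and this map is natural in $Q$.
\end{lem}

\begin{proof}
Let $M$ be graded and free. By (A2), each $(\xi,xcy,\eta)$ determines a unique triple $(\xi',c,\eta')$, and this assignment respects the relations. So $\cE(Q,M)$ is free abelian on the triples $(\xi',c,\eta')$ with $c$ a basis element and $\xi'\tr{|c|}\eta'$. These are permuted freely by $G$, with finitely many orbits for each $c$. The augmentation comes from the map $\cE(Q,\Z S)\to\Z$ that sends each $(\xi,s,\eta)$ to $1$.

The two-sided bar resolution $\mathrm{Bar}$ of $\Z S$ is graded by giving $[s_1|\cdots|s_k]$ the degree $s_1\cdots s_k$. By (A2) again, $\cE(Q,\mathrm{Bar})$ has as its basis the strings of composable transitions, and it is the chain complex of the nerve of $Q$. Now apply $\cE(Q,-)$ to a degree-preserving comparison map $\mathrm{Bar}\to P$.
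\end{proof}

\subsection*{(II) The join}
\begin{proof}[Proof of Theorem~\ref{thm_vr}(ii) and (iii)]
Take the data of Lemma~\ref{lem_loops}, and define a functor
\[
\Cay(A)*\Cay(B)\longrightarrow Q
\]
as follows. An object $g$ of the first factor goes to $g\xi$, and an object $g'$ of the second goes to $g'\eta$. Arrows within a factor go to the transitions with the same labels. The joining arrow from $g$ to $g'$ goes to $g\xi\tr{y}g'\eta$, where $y\in H$ is defined by $\gamma(y)=g^{-1}g'$. This transition exists because $y=hb$ for some $b\in B$. Composition is preserved, by \eqref{eq_gamma} and the injectivity of $\gamma$.

The functor is $G_0$-equivariant, so Lemma~\ref{lem_complex} gives a $\Z G_0$-chain map from the chains of the join to $\cE(Q,P)$. Both factors are connected, so the join is $2$-acyclic. By Lemma~\ref{lem_dom}, $G_0$ is of type $\FP_{\min(n,3)}$, and so is $G$. If (c) holds then one factor is contractible. Then the join is contractible and we obtain $\FP_n$. The dual case follows by symmetry.
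\end{proof}

\subsection*{(III) The full stabilizers}
\begin{proof}[Proof of Theorem~\ref{thm_bound}(i)]
Consider the automata $Q_k$ with $e=1$. Deleting or repeating terms of $\bj$, and restricting $f$ where necessary, makes $Q_\bullet$ a simplicial $G$-automaton. The total complex $E$ of $\cE(Q_\bullet,P)$ is free, and finitely generated in dimensions at most $n$.

Let $J_0=\{R_b:b\in S_r\}\subseteq J$. The monoid $S_r$ acts on this poset, and $R_1$ is its greatest element. Let $\cB_k$ be the category whose objects are the pairs $(g,\bj)$, with $g\in G$ and $\bj=(j_0\geq\dots\geq j_k)$ in $J_0$, and which has an arrow
\[
(g,\,b*\bj)\longrightarrow(g\rho(b),\,\bj)
\]
for each $g$, $\bj$ and $b\in S_r$. A string of composable arrows of $\cB_k$ is given by its image in $\Cay(S_r)$ together with an arbitrary chain at its last object. So, in each fixed nerve dimension, the projection $\cB_\bullet\to\Cay(S_r)$ has as its fibres copies of the nerve of $J_0$, which is contractible. Hence the realization $|\cB_\bullet|$ has the homology of $\Cay(S_r)$.

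Define a functor $\Cay(S_\ell)*\cB_k\to Q_k$ on objects by
\[
g\mapsto g\,\bigl((R,\dots,R),\mathrm{id}\bigr),\qquad (g',\bj)\mapsto g'\,(\bj,\ x\mapsto hx).
\]
Define it on arrows as in step (II). The transitions for the joining arrows exist because $y*j=R$ for all $y\in H$ and $j\in J_0$. These functors are $G$-equivariant and commute with the simplicial operators. So the total chain complex of $\Cay(S_\ell)*\cB_\bullet$ maps to $E$. This complex computes the homology of $|\Cay(S_\ell)|*|\cB_\bullet|$, which is $(p+q+2)$-acyclic. The result follows from Lemma~\ref{lem_dom}.
\end{proof}

\section{A counterexample with a finite complete rewriting system}\label{sec_fcrs}

In this section we prove Theorem~\ref{thm_counter}.

\subsection*{The monoid}
Let
\[
\Gamma=\bigl(F(t,v)\times F(u,w)\bigr)\rtimes\langle s\rangle,
\]
where the two factors are free groups, and $s$ is an involution that exchanges $t$ with $u$ and $v$ with $w$. Let $\chi:\Gamma\to\Z$ send $t,u$ to $1$ and $v,w,s$ to $0$. Put
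\[
G=\{(g_1,g_2)\in\Gamma\times\Gamma:\chi(g_1)=\chi(g_2)\}.
\]
This group has a subgroup of index four to which the Stallings--Bieri theorem applies with $m=4$. So $G$ is not of type $\FP_4$.

Let $K=\langle x,y,z\mid x^2=1,\ xzx=z^{-1}\rangle$, the free product of an infinite dihedral group and $\langle y\rangle$. Let $\varphi$ be the automorphism of $K$ that fixes $y$ and $z$ and sends $x$ to $zx$. Define $\pi:K\to\Gamma$ by
\[
\pi(x)=s,\qquad \pi(y)=w,\qquad \pi(z)=t^{-1}u .
\]
Then $\pi\varphi(k)=t^{-1}\pi(k)t$ for all $k\in K$. Since $\pi(K)$ and $t$ generate $\Gamma$, it follows that $\pi(K)=\ker\chi$.

Let $T=K\rtimes\Gamma$, where $g^{-1}kg=\varphi^{\chi(g)}(k)$ for $k\in K$ and $g\in\Gamma$. There are surjective homomorphisms $\lambda,\rho:T\to G$ given by
\[
\lambda(k)=(\pi(k),1),\quad \lambda(g)=(t^{\chi(g)},g),\qquad
\rho(k)=(1,\pi(k)),\quad \rho(g)=(g,t^{\chi(g)}).
\]
Let $H$ be a copy of $G$, and let $h\in H$ correspond to the identity. Define
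\[
S=(T\times T)\sqcup H\sqcup\{0\}.
\]
Here $T\times T$ is the group of units, $0$ is a zero, $HH=\{0\}$, and
\[
(a,b)\cdot g=\lambda(a)g,\qquad g\cdot(a,b)=g\rho(b)\qquad(g\in H).
\]
This multiplication is associative. The three displayed pieces are the $\gr$-classes and also the $\gl$-classes, and the Sch\"utzenberger group of $H$ is $G$.

\subsection*{The rewriting system}
Let $A=A_K\cup A_\Gamma$, where
\[
A_K=\{x,y^{\pm1},z^{\pm1}\},\qquad A_\Gamma=\{s,t^{\pm1},u^{\pm1},v^{\pm1},w^{\pm1}\},
\]
with the conventions $x^{-1}=x$ and $s^{-1}=s$. For $c\in A_\Gamma$ let $c^s$ be the letter representing $scs$. Take the following rules.
\begin{enumerate}
\item[(T1)] $cc^{-1}\to1$ for $c\in A$, and $xz^{\pm1}\to z^{\mp1}x$.
\item[(T2)] $cs\to sc^s$ for $c\in A_\Gamma\setminus\{s\}$, and $cd\to dc$ for $c\in\{t,v\}^{\pm1}$, $d\in\{u,w\}^{\pm1}$.
\item[(T3)] $xc\to cz^{\chi(c)}x$ and $kc\to ck$, for $c\in A_\Gamma$ and $k\in A_K\setminus\{x\}$.
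\end{enumerate}
Rules (T1) and (T2) are decreasing for a length-lexicographic order. In any reduction by (T1)--(T3), the subsequence of letters from $A_\Gamma$ therefore changes only finitely often. After that, it cuts the word into a fixed number of blocks over $A_K$. Each further step either reduces one block, or deletes the last letter of one block and alters the next block. So the blocks stabilize in turn from left to right, and the system terminates. The irreducible words consist of a normal form for $\Gamma$ followed by a normal form for $K$. Thus (T1)--(T3) is a complete system for $T$.

Let $a\in A$ represent $(a,1)\in S$. Take a disjoint copy $A'=\{a':a\in A\}$, and let $a'$ represent $(1,a^{-1})$. For words put $(a_1\cdots a_n)'=a_n'\cdots a_1'$. For each $k\in A_K$ fix a word $\hat k$ over $A_\Gamma$ representing $\pi(k)^{-1}$. Our system for $S$ has alphabet $A\cup A'\cup\{h,0\}$. It consists of the rules $l\to r$ in (T1)--(T3), their mirror images $l'\to r'$, and the following, where $a\in A$, $b\in A'$ and $c$ is any letter.
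\begin{enumerate}
\item[(S1)] $ba\to ab$.
\item[(S2)] $bh\to h$, \ $ha\to h$, \ $hh\to0$, \ $c0\to0$, \ $0c\to0$.
\item[(S3)] $kh\to h(\hat k)'$ and $hk'\to\hat kh$, for $k\in A_K$.
\item[(S4)] $t^{\pm1}h\to h(t^{\mp1})'$.
\end{enumerate}
The letters generate $S$, and every rule holds in $S$ by the definitions of $\lambda$ and $\rho$.

Rules (S3) send letters across $h$ in both directions, and these letters create more letters through (T3). The process stops because (T3) puts each new letter on the side of $x$ that faces away from the crossing point.

\begin{lem}\label{lem_term}
The system terminates.
\end{lem}

\begin{proof}
Consider an infinite reduction. The total number of letters $h$ and $0$ never increases, and neither does the total number of letters $x$ and $x'$. After discarding an initial part we may assume that both numbers are constant. The letters $h$ and $0$ then cut each word into a fixed number of segments. Each segment has an \emph{$A$-part} and an \emph{$A'$-part}, namely its subsequences over these two alphabets. No letter $x$ or $x'$ is cancelled, deleted, or used in (S3).

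In each $A$-part, count the letters of $A_K$ to the right of the last $x$, or all the letters of $A_K$ if there is no $x$. No rule increases this count. Indeed, (T1) and (T3) create letters of $A_K$ only immediately to the left of an $x$, and (S3) adds only letters of $A_\Gamma$ to an $A$-part. Each use of $kh\to h(\hat k)'$ decreases the count. So these rules are used finitely often. The mirror image argument applies to the rules $hk'\to\hat kh$.

Once (S3) has ceased, an $A$-part changes only by (T1)--(T3) or by losing its first or last letter. As (T1)--(T3) terminates, this happens finitely often. In particular (S4) ceases. The same argument now shows that the $A'$-parts stabilize. Only (S1) remains, and it terminates, a contradiction.
\end{proof}

\begin{lem}\label{lem_nf}
Distinct irreducible words represent distinct elements of $S$.
\end{lem}

\begin{proof}
An irreducible word without $h$ or $0$ has the form $\alpha\beta'$, where $\alpha$ and $\beta$ are irreducible words over $A$. These words represent the units bijectively. By (S1) and (S2), an irreducible word cannot contain $h$ twice, and the only one containing $0$ is $0$ itself.

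The remaining irreducible words are the $\alpha h\beta'$, where $\alpha$ and $\beta$ are irreducible words over $A_\Gamma$ and $\alpha$ does not end in $t^{\pm1}$. Here $\alpha$ runs through a set of representatives for the cosets $\Gamma/\langle t\rangle$, and $\delta=\beta^{-1}$ runs through $\Gamma$. The word represents
\[
\lambda(\alpha)\rho(\delta)=\bigl(t^{\chi(\alpha)}\delta,\ \alpha t^{\chi(\delta)}\bigr)\in H.
\]
The second coordinate determines $\alpha$, and the first then determines $\delta$.
\end{proof}

By Lemmas~\ref{lem_term} and~\ref{lem_nf} the system is complete and defines $S$. This proves Theorem~\ref{thm_counter}.

\section{Optimality of the bound}\label{sec_sharp}

\subsection*{Monoids from categories}
Let $\cC$ be a category with finitely many objects, and let $\Z\cC$ be its category ring. Form a monoid $S(\cC)$ from the arrows of $\cC$ by adjoining a zero, as the value of all undefined products, and an identity. Then $\Z S(\cC)\cong\Z\cC\times\Z\times\Z$. So $S(\cC)$ is of type bi-$\FP_\infty$ if $\Z\cC$ is, and it is finitely presented if $\cC$ is.

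We shall use the following observation. Let $\sfD\subseteq\sfR$ be rings that are free as abelian groups, and let $M$ be a $\sfD$-bimodule of type $\FP_\infty$. If $\sfR\otimes^{\mathbf L}_\sfD M\otimes^{\mathbf L}_\sfD\sfR$ has no homology in positive degrees, then
\begin{equation}\label{eq_induce}
\sfR\otimes_\sfD M\otimes_\sfD\sfR\ \text{ is an $\sfR$-bimodule of type }\FP_\infty .
\end{equation}
This is because applying $\sfR\otimes_\sfD-\otimes_\sfD\sfR$ to a free resolution of $M$ computes that derived tensor product.

A \emph{$\cD$-biset} $V$ is a family of sets $V(o,o')$, indexed by pairs of objects of a category $\cD$, with commuting left and right actions of $\cD$. It freely generates the category
\[
\cD\langle V\rangle=\cD\sqcup V\sqcup(V\otimes_\cD V)\sqcup\cdots .
\]

\begin{lem}\label{lem_glue}
Let $\cD$ be a finitely presented category with finitely many objects, such that $\sfD=\Z\cD$ is of type bi-$\FP_\infty$. Let $V$ be a $\cD$-biset such that the bimodule $M=\Z V$ is of type $\FP_\infty$, and $\Tor_i^\sfD(M,M^{\otimes k})=0$ for all $i,k\geq1$, tensor powers being taken over $\sfD$. Then $S(\cD\langle V\rangle)$ is finitely presented and of type bi-$\FP_\infty$.
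\end{lem}

\begin{proof}
The ring $\sfR=\Z[\cD\langle V\rangle]$ is the tensor ring of $M$ over $\sfD$. So it has the standard exact sequence
\[
0\to\sfR\otimes_\sfD M\otimes_\sfD\sfR\to\sfR\otimes_\sfD\sfR\to\sfR\to0 .
\]
By induction the derived tensor powers of $M$ are its ordinary tensor powers. Hence \eqref{eq_induce} applies to the first two terms, and $\sfR$ is of type bi-$\FP_\infty$.

Since $M$ is finitely generated, $V$ is a quotient of a finitely generated free biset $V_0$. The kernel of $\Z V_0\to M$ is finitely generated, and is spanned by differences of elements of $V_0$. So finitely many such differences generate it, and the corresponding pairs present $V$. Together with a finite presentation of $\cD$ they present $\cD\langle V\rangle$.
\end{proof}

\subsection*{Highly acyclic kernels}
We need Leary's metric form of the Kan--Thurston theorem \cite[Theorem~A and its proof]{Le}. It assigns to each finite simplicial complex $X$ a finite locally CAT(0) cube complex $T_X$, and a map $T_X\to X$ that is a homology isomorphism for all local coefficients on $X$. The construction is natural for inclusions, and takes subcomplexes to totally geodesic subcomplexes. It proceeds simplex by simplex, and so preserves unions and intersections of subcomplexes.

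Let $F$ be free of rank two, and let $\chi:F^m\to\Z$ send all $2m$ standard generators to $1$.

\begin{lem}\label{lem_kt}
For each $m\geq2$ there is a surjective group homomorphism $\pi_m:\Delta_m\to F^m$ such that $\ker(\chi\pi_m)$ is of type $\F_\infty$ and $H_i(\ker\pi_m)=0$ for $1\leq i\leq m-2$.
\end{lem}

\begin{proof}
Let $X$ be the barycentric subdivision of the boundary of $[-1,1]^m$, and let $X_v$ $(v\in I)$ be the $2m$ facets. For $\sigma\subseteq I$ put $X_\sigma=\bigcap_{v\in\sigma}X_v$, with $X_\varnothing=X$. Regard $(S^1)^\sigma$ as a coordinate subtorus of $(S^1)^I$, and define
\[
Y_0=\bigcup_\sigma X_\sigma\times(S^1)^\sigma,\qquad
Y=\bigcup_\sigma T_{X_\sigma}\times(S^1)^\sigma\subseteq T_X\times(S^1)^I .
\]

The links in the cube complex $Y$ are flag. Indeed, a set of pairwise adjacent directions at a vertex consists of some directions in $T_X$, and one direction in each circle indexed by some set $\sigma$. The vertex and the former directions lie in $T_{X_v}$ for every $v\in\sigma$. These directions span a cube of $T_X$. The cube lies in each $T_{X_v}$ with $v\in\sigma$, since these subcomplexes are totally geodesic, and so it lies in $T_{X_\sigma}$. By Gromov's criterion $Y$ is aspherical.

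Let $W$ be the interval $[-1,1]$ with a circle attached at each end. Then $W^m$ is a $K(F^m,1)$, and $Y_0$ is $W^m$ with the open cell $(-1,1)^m$ removed. So the preimage of $Y_0$ in the universal cover of $W^m$ is $(m-2)$-acyclic. Filtering by the skeleta of $(S^1)^I$ shows that $Y\to Y_0$ is a homology isomorphism for all local coefficients on $Y_0$, because each $T_{X_\sigma}\to X_\sigma$ is. So the induced $F^m$-cover of $Y$ is $(m-2)$-acyclic, and in particular connected. Hence $\Delta_m=\pi_1(Y)$ maps onto $F^m$, and the kernel has the stated homology.

The map $\chi\pi_m$ is induced by adding the circle coordinates. Over each open cube of $T_X$, the fibre of $Y$ is a torus $(S^1)^\sigma$ with $\sigma\neq\varnothing$. The induced infinite cyclic cover of this fibre is homotopy equivalent to a torus. By induction over the finitely many cubes of $T_X$, the infinite cyclic cover of $Y$ is homotopy equivalent to a finite complex. So $\ker(\chi\pi_m)$ is of type $\F_\infty$.
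\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_bound}(ii)]
Put $k=p+2$ and $l=q+2$, and form the following fibre products over $\Z$:
\[
G=F^k\times_\Z F^l,\qquad T=\Delta_k\times_\Z F^l,\qquad T'=F^k\times_\Z\Delta_l .
\]
By the Stallings--Bieri theorem, $G$ is not of type $\FP_{p+q+4}$. The groups $T$ and $T'$ map onto $G$, with kernels $\ker\pi_k$ and $\ker\pi_l$. Their fibre product over $G$ is $P=\Delta_k\times_\Z\Delta_l$. By Lemma~\ref{lem_kt}, each of $T$, $T'$ and $P$ is an extension of groups of type $\F_\infty$, and so is of type $\F_\infty$.

Let $\cD$ be the disjoint union of $T$ and $T'$, regarded as a category with two objects. Let $H$ be a copy of $G$, with $T$ acting on the left and $T'$ on the right. Then $\Z H\cong\Z[(T\times T')/P]$ is of type $\FP_\infty$. The Tor condition of Lemma~\ref{lem_glue} is trivial, since the two actions are at different objects. So
\[
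S(\cD\langle H\rangle)=\{1\}\sqcup T\sqcup H\sqcup T'\sqcup\{0\}
\]
is finitely presented and of type bi-$\FP_\infty$. The five pieces are its $\gh$-classes. The class $H$ has Sch\"utzenberger group $G$ and stabilizers $T\cup\{1\}$ and $T'\cup\{1\}$. As $\Z[T\cup\{1\}]\cong\Z T\times\Z$, the extra identity does not affect Tor. So the stabilizers are $p$-acyclic and $q$-acyclic over $G$.
\end{proof}

\section{Realizing groups of type $\F_3$}\label{sec_real}

The `only if' part of Theorem~\ref{thm_real} is contained in Theorem~\ref{thm_vr}. For the converse, fix a group $G$ of type $\F_3$ with soluble word problem. The fibre product that we use will no longer be of type $\F_\infty$, so we shall encode its classifying space by finite data. There are three steps.
\begin{enumerate}[(I)]
\item We construct a recursively enumerable classifying space, together with a map to a finite complex.
\item Up to homotopy and extra contractible components, we describe this space by finitely many affine maps.
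\item We turn that description into a category to which Lemma~\ref{lem_glue} applies.
\end{enumerate}

\subsection*{(I) A classifying space over a finite complex}
By Rips' construction \cite{Ri} there is a hyperbolic group $T$, necessarily of type $\F_\infty$, that maps onto $G$ with finitely generated kernel. Let $F$ now be a finitely generated free group with a surjection $\theta:F\to T$. Bars will denote images in $G$.

The asymmetric 1-2-3 theorem \cite[Theorem~B]{BHMS} says that if two finitely presented groups map onto a group of type $\F_3$, and one of the kernels is finitely generated, then the fibre product is finitely presented. So $\Lambda=F\times(T\times_GF)$ is finitely presented. Put $P=F\times_GF$, and define
\[
\psi:P\to\Lambda,\qquad\psi(\alpha,\delta)=(\alpha,\theta(\alpha),\delta).
\]

For a finite simplicial complex $K$, let $K[\N]$ be the complex whose simplices are the pairs $c=(\sigma,\mathbf n)$, where $\sigma$ is a simplex of $K$ and $\mathbf n\in\N^\sigma$ labels its vertices. Faces are given by restriction.

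\begin{lem}\label{lem_Z}
There are a finite connected simplicial complex $K$ with fundamental group $\Lambda$, and a recursively enumerable subcomplex $Z\subseteq K[\N]$, such that $Z$ is a $K(P,1)$ and the projection $Z\to K$ induces $\psi$.
\end{lem}

\begin{proof}
The subgroup $P\leq F\times F$ corresponds to a cover of a product of two roses. This cover is an aspherical $2$-complex with vertex set $G$, and it is computable because $G$ has soluble word problem. Triangulate it, and choose a computable spanning tree. Let $K_0$ be a finite connected simplicial complex with fundamental group $\Lambda$.

Each edge determines an element of $P$, and by searching we can write its image under $\psi$ as an edge loop in $K_0$. Subdivide the edge and map it to that loop. The boundary of each triangle now maps to a null-homotopic loop. By relative simplicial approximation, the map extends simplicially over some subdivision of the triangle that leaves its boundary unchanged. Such an extension can again be found by searching. We obtain a computable simplicial map to $K_0$ from a computable triangulation of the cover.

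Let $Z$ be the barycentric subdivision of this triangulation. Let $K$ be the order complex of the product of the face poset of $K_0$ with the chain $0<1<2$, so that $K\simeq K_0$. Send the barycentre of a simplex to the pair consisting of its image and its dimension. This map $Z\to K$ is injective on each simplex. Numbering the vertices of $Z$ now embeds it in $K[\N]$ as required.
\end{proof}

\subsection*{(II) Affine posets}
Regard a finite poset $\cW$ as a category with an arrow $w\to w'$ when $w\geq w'$. An \emph{affine diagram} on $\cW$ is a functor $D$ with values $D(w)=\N^{a(w)}$, whose maps have the form
\[
D_{ww'}(x)=L_{ww'}x+b_{ww'}
\]
with non-negative integer coefficients. Its \emph{total poset} consists of the pairs $(w,x)$ with $x\in D(w)$, ordered by $(w,x)\geq(w',D_{ww'}(x))$. We call $w$ the \emph{type} of $(w,x)$. We identify simplicial complexes and graphs with their face posets.

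\begin{lem}\label{lem_affine}
There are an affine diagram on a finite poset $\cW$, with total poset $\Pi$, and an order-preserving map $\cW\to K$, with the following properties. One component of $\Pi$ is a $K(P,1)$, on which $\Pi\to\cW\to K$ induces $\psi$. All the other components are contractible.
\end{lem}

\begin{proof}
For each simplex $\sigma$ of $K$, take a deterministic counter machine \cite{Mi} that, started with $\mathbf n$ in its input counters and zero in the others, reaches an accepting state exactly when $c=(\sigma,\mathbf n)\in Z$. Write $\kappa_c$ for this starting configuration. We arrange that every configuration $\kappa$ has a successor $\kappa^+$, and that accepting configurations are fixed.

We must also control the configurations that never arise from an input. To do so we use the familiar device of restarting the machine with an increasing time limit. Let $\Phi_c$ be the graph with vertices $\sfs$, $\sft$ and all $(l,m,\kappa)$, where $l,m\in\N$ and $\kappa$ is any configuration. Its edges are
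\begin{align*}
\sfs&\to(0,0,\kappa_c), & (l,0,\kappa)&\to\sft &&(\kappa\text{ accepting}),\\
(l,m+1,\kappa)&\to(l,m,\kappa^+), & (l,0,\kappa)&\to(l+1,l+1,\kappa_c) &&(\kappa\text{ not accepting}).
\end{align*}
Every vertex other than $\sft$ has one outgoing edge, and there are no directed cycles, so $\Phi_c$ is a forest. The path from any vertex either reaches $\sft$ or passes through $(l,l,\kappa_c)$ for all large $l$. So if $c\in Z$ then $\Phi_c$ is a tree. If $c\notin Z$ then $\Phi_c$ consists of two trees, one containing $\sfs$ and the other containing $\sft$.

Sort the vertices of $\Phi_c$ into finitely many types: $\sfs$, $\sft$, and one type for each control state. Sort the edges by the type of their source, and by which of $m$ and the counters are zero there. The cells of one type are then parametrized by some $\N^a$, where a quantity required to be positive is recorded after subtracting $1$. The endpoints of an edge are affine functions of $\mathbf n$ and its parameters, with non-negative integer coefficients. Subdivide each edge once, so that the two ends of every edge have different types. The types now form a finite graph $\Phi_\sigma$ without loops, which depends only on $\sigma$.

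Define posets $\Pi_c$, for $c\in K[\N]$, by induction on dimension. Put $\Pi_{<c}=\bigcup_{c'<c}\Pi_{c'}$ and
\[
\Pi_c=\bigl(\Pi_{<c}\times(\Phi_c\setminus\{\sft\})\bigr)\sqcup\{\sft_c\}.
\]
The first part has the product order, and $\Pi_{<c}\times\{\sfs\}$ is identified with $\Pi_{<c}$. The new minimal element $\sft_c$ lies below $(x,\phi)$ exactly when $\sft<\phi$. Let $\Pi=\bigcup_c\Pi_c$. Sending $\Pi_c\setminus\Pi_{<c}$ to $c$ defines an order-preserving map $\Pi\to K[\N]$.

The same construction, applied to $K$ and the graphs $\Phi_\sigma$, gives a finite poset $\cW$ with a map to $K$, and there is a type map $\Pi\to\cW$ over $K$. An element of $\Pi_c\setminus\Pi_{<c}$ of a given type is specified freely by $\mathbf n$ and the parameters of the graph cells occurring in it. By induction, it lies above exactly one element of each lower type. The coordinates of that element are obtained by deleting coordinates and applying endpoint maps. So $\Pi$ is the total poset of an affine diagram on $\cW$.

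If $c$ is a vertex then $\Pi_c$ is a point. Otherwise $|\Pi_c|$ is obtained from $|\Pi_{<c}|\times|\Phi_c|$ by collapsing $|\Pi_{<c}|\times\{\sft\}$ to a point. So $\Pi_c$ is contractible for $c\in Z$, and hence $\bigcup_{c\in Z}\Pi_c\to Z$ is a homotopy equivalence. For $c\notin Z$, the space $|\Pi_c|$ is the disjoint union of a contractible space and the product of $|\Pi_{<c}|$ with a tree. Adding these $\Pi_c$ in order of dimension therefore changes the homotopy type only by adding contractible components.
\end{proof}

Let $\cN$ be the category with the same objects as $\cW$, whose arrows $w\to w'$, for $w\geq w'$, are all the maps $x\mapsto L_{ww'}x+b$ with $b\in\N^{a(w')}$. It contains the maps $D_{ww'}$, and it acts on the right of the sets $D(w)$.

\begin{lem}\label{lem_N}
The category $\cN$ is finitely presented, the rings $\Z\cN$ and $\Z\cW$ are of type bi-$\FP_\infty$, and the right $\Z\cN$-module $\Z D=\bigoplus_w\Z D(w)$ is of type $\FP_\infty$.
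\end{lem}

\begin{proof}
The unit translations and the maps $L_{ww'}$ generate $\cN$. As relations it suffices to commute translations, to move a translation past a linear map, and to compose linear maps.

Write $\sfR=\Z\cN=\sfD\oplus I$, where $\sfD=\prod_w\Z[\N^{a(w)}]$ and $I$ is spanned by the arrows between distinct objects. As right $\sfD$-modules, $\sfR$ and all the tensor powers $I^{\otimes k}$ over $\sfD$ are finitely generated and projective. The ring $\sfD\otimes_\Z\sfD$ is noetherian, so each $I^{\otimes k}$ is a bimodule of type $\FP_\infty$. Hence \eqref{eq_induce} applies to each term $\sfR\otimes_\sfD I^{\otimes k}\otimes_\sfD\sfR$ of the normalized bar resolution of $\sfR$ relative to $\sfD$. This resolution has finite length, since $\cW$ is finite. So $\sfR$ is of type bi-$\FP_\infty$. The case in which every $a(w)$ is zero gives the same for $\Z\cW$. Finally, $\sfR$ is right noetherian, and $\Z D$ is generated by the zero vectors.
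\end{proof}

\subsection*{(III) The monoid}
Choose a functor from the face poset of $K$ to $\Lambda$ that induces the given isomorphism of fundamental groups. Composing it with $\cW\to K$ assigns to each arrow $\epsilon$ of $\cW$ an element $(\alpha_\epsilon,\beta_\epsilon,\delta_\epsilon)\in\Lambda$, multiplicatively. Note that $\bar\beta_\epsilon=\bar\delta_\epsilon$.

Let $\cM=\cW^{\mathrm{op}}\times T\times\cN$. This category is finitely presented. Its ring is a tensor product of $\Z$-free rings of type bi-$\FP_\infty$, and so is of type bi-$\FP_\infty$. For an object $(w,o)$ of $\cM$ put
\[
X(w,o)=F\times T\times D(o),\qquad Y(w,o)=T\times F\times\cN(o,w).
\]
Let $F$ act on the left of $X$ and on the right of $Y$, by multiplication. Let $T\times\cN$ act on the right of $X$ and on the left of $Y$ in the obvious ways. For an arrow $\epsilon:w\to w'$ of $\cW$, let its opposite act by
\begin{align*}
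X(w',o)\to X(w,o),&\qquad (f,t,x)\mapsto(f\alpha_\epsilon^{-1},\ \theta(\alpha_\epsilon)t,\ x),\\
Y(w,o)\to Y(w',o),&\qquad (t,f',\phi)\mapsto(t\beta_\epsilon,\ \delta_\epsilon^{-1}f',\ \phi D_{ww'}).
\end{align*}
These actions commute. So $V=X\sqcup Y$ is a biset over the disjoint union $\cD=F\sqcup\cM\sqcup F$, where $X$ goes from the first copy of $F$ to $\cM$, and $Y$ goes from $\cM$ to the second copy.

\begin{lem}\label{lem_XY}
The bimodule $\Z V$ is of type $\FP_\infty$, and $\Tor_i^{\Z\cM}(\Z X,\Z Y)=0$ for all $i\geq1$.
\end{lem}

\begin{proof}
The bar resolution in the variable $\cW$ has finite length. So for the first claim it is enough to fix $w$ and work over the remaining factors. Then $\Z Y(w,-)$ is finitely generated and projective. The module $\Z X(w,-)$ is the tensor product of a free module of rank one for the two groups with $\Z D$, and Lemma~\ref{lem_N} applies.

As each $\Z Y(w,-)$ is projective over $\Z[T\times\cN]$, the same bar resolution shows that Tor is the homology of a complex whose $k$th term is
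\[
\bigoplus_{w_0>\dots>w_k}\Z X(w_k,-)\otimes_{\Z[T\times\cN]}\Z Y(w_0,-).
\]
The arrows of $\cW$ act bijectively on $X$, and we use them to identify $X(w_k,-)$ with $X(w_0,-)$. The summand then becomes $\Z[\Omega\times D(w_0)]$, where $\Omega=F\times T\times F$. Let $\Lambda$ act on the right of $\Omega$ by
\begin{equation}\label{eq_action}
(f,t,f')\cdot(\alpha,\beta,\delta)=(f\alpha,\ \theta(\alpha)^{-1}t\beta,\ \delta^{-1}f').
\end{equation}
The face map that deletes $w_0$ applies $D_{w_0w_1}$ together with the element of $\Lambda$ assigned to $w_0\to w_1$. The other face maps are identities on $\Omega\times D(w_0)$. So our complex is the chain complex of the covering space of $|\Pi|$ with fibre $\Omega$ and monodromy \eqref{eq_action}.

The group $P$ acts freely on $\Omega$ through $\psi$, as the outer coordinates show. By Lemma~\ref{lem_affine}, every component of the covering space is therefore contractible.
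\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_real}]
Let $\cC=\cD\langle V\rangle=\cD\sqcup X\sqcup Y\sqcup(X\otimes_\cM Y)$ and $S=S(\cC)$. The only Tor groups in Lemma~\ref{lem_glue} that could be non-zero are those of Lemma~\ref{lem_XY}. So $S$ is finitely presented and of type bi-$\FP_\infty$.

Label the arrows of $\cC$ by elements of $G$ as follows. On the two copies of $F$ use the map to $G$, and on $\cM$ use $\cM\to T\to G$. Give $(f,t,x)\in X$ the label $\bar f\bar t$, and give $(t,f',\phi)\in Y$ the label $\bar t\bar f'$. These labels are compatible with all the actions, so they define a functor $\cC\to G$. Index matrices by the objects of $\cC$. Send an arrow $o\to o'$ to the matrix whose only non-zero entry is its label, in position $(o,o')$. Send $0$ and $1$ to the zero and identity matrices. This defines a homomorphism $\mu$ on $S$ with entries in $G\cup\{0\}$.

The set $X\otimes_\cM Y$ is the set of components of the covering space in the proof of Lemma~\ref{lem_XY}. The components lying over the $K(P,1)$ form the $(F,F)$-biset $\Omega/P$. The label of the class of $(f,t,f')$ is $\bar f\bar t\bar f'$, an expression invariant under \eqref{eq_action}. The subset $F\times\{1\}\times F$ is $P$-invariant. Let
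\[
H=(F\times\{1\}\times F)/P\subseteq S.
\]
The labelling is an isomorphism of $(F,F)$-bisets from $H$ to $G$. For $x\in H$ we have $xS=Sx=H\cup\{0\}$. So $H$ is an $\gh$-class with Sch\"utzenberger group $G$, and $\mu$ shows that it is a virtual retract of $S$.
\end{proof}

\end{document}
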